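# Stable symmetries of reduced plane sextics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the group of stable symmetries of every reduced complex plane sextic, with no restriction on its components or singular points. Eleven nontrivial finite groups and four infinite groups occur. We also settle Degtyarev's conjecture on stable involutions: one implication holds, the other fails, and we list all exceptions.

## 1. Introduction

### 1.1. Motivation

Some plane sextics have a projective automorphism that no small equisingular deformation can destroy. Degtyarev [2] classified such *stable symmetries* for irreducible sextics with simple singularities. Later [3, §5] he treated one reducible class, the sextics of torus type made of a quartic and a conic. He also proposed a criterion for an involution to be stable [2, Conjecture 4.2.3], and suggested that a non-simple singular point excludes stable symmetries.

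In this paper we remove both hypotheses, irreducibility and simplicity. Instead of enumerating lattice configurations, we use a fixed point count, which turns stability into a condition on an Euler characteristic. Non-simple sextics are handled by projecting from the non-simple point. It turns out that they can have stable symmetries, even when irreducible.

### 1.2. Stable symmetries

A *sextic* is a reduced curve $B=\{f=0\}\subset\mathbb P^2$ of degree six. It is *simple* if all its singular points are of type $A$, $D$, $E$. Its total Milnor number is $\mu(B)$. The *stratum* of $B$ consists of the sextics with the same collection of topological types of singular points.

Let $\operatorname{Sym}B$ be the stabilizer of $B$ in $PGL(3,\mathbb C)$. Following [2], we call $g\in\operatorname{Sym}B$ *stable* if it extends to a continuous family of symmetries over a neighborhood of $B$ in its stratum. The stable symmetries form a group $G=\operatorname{Sym}_{\rm st}B$.

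### 1.3. Principal results

**Theorem 1.3.1.** *The nontrivial groups of stable symmetries of sextics are exactly the eleven finite groups*
$$\mathbb Z_n\ (2\le n\le6),\quad \mathbb Z_2^2,\quad \mathfrak S_3,\quad \mathfrak A_4,\quad \mathfrak S_4,\quad \mathbb Z_3\times\mathfrak S_3,\quad \mathbb Z_3^2\rtimes\mathbb Z_2$$
*and the four groups $\mathbb C^*$, $\mathbb C^*\rtimes\mathbb Z_2$, $\mathbb C\rtimes\mathbb Z_2$, $\mathbb C^2\rtimes\mathbb C^*$.*

This follows from the two lists below, in which we use these conventions. Curves are given by their polynomials, up to projective equivalence. Parameters take all values for which the curve is reduced and, in Theorem 1.3.2, simple. If a curve matches several items, the first one applies. The sign $\prod_{\rm c}$ denotes the product over the cyclic permutations of $x,y,z$.

We need some polynomials $F(x,y,u)$ of degree six, where $\deg u=2$. They are those of Table 1 and the eight polynomials
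$$\begin{gathered}
xyu(u+xy),\quad xy(u^2+x^3y),\quad xyu(u+x^2),\quad xu(yu+x^3),\\
u(x^2u+y^4),\quad xu(xu+y^3),\quad x(xu^2+y^5),\quad (xu+y^3)^2-x^6.
\end{gathered}\tag{1}$$

**Table 1.** Trigonal curves with $\mu=8$ (here $\epsilon=0,1$ and $\lambda\ne0,1$)

| Singularities | $F$ | Singularities | $F$ |
|---|---|---|---|
| $E_8$ | $u^3+\epsilon x^2u^2+x^5y$ | $A_8$ | $u^3+(xu+y^3)^2$ |
| $E_7+A_1$ | $u(u^2+\epsilon x^2u+x^3y)$ | $A_7+A_1$ | $u((u+y^2)^2+x^2u)$ |
| $E_6+A_2$ | $u^3+x^2(\epsilon u+xy)^2$ | $A_5+A_2+A_1$ | $4u^3+((2x+y)u+x^2y)^2$ |
| $D_8$ | $u(u^2+xyu+x^4)$ | $2A_4$ | $4u^2(u+xy)+((x+y)u+x^2y)^2$ |
| $D_6+2A_1$ | $u(u+x^2)(u+xy)$ | $2A_3+2A_1$ | $u(u+x^2)(u+y^2)$ |
| $D_5+A_3$ | $u((u+xy)^2+x^2u)$ | $4A_2$ | $4u^3+(3xu+x^3+y^3)^2$ |
| $2D_4$ | $u(u+xy)(u+\lambda xy)$ | | |

**Theorem 1.3.2.** *A simple sextic has $G\ne1$ precisely in the following cases.*

1. $G=\mathbb Z_3^2\rtimes\mathbb Z_2$: *sextics with nine cusps.*
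2. $G=\mathfrak S_4$: *the six lines joining four points in general position.*
3. $G=\mathbb Z_3\times\mathfrak S_3$: $(x^3+y^3)(x^3+y^3+z^3)$.
4. $G=\mathfrak A_4$: $\prod_{\rm c}(x^2+\lambda y^2+\lambda^2z^2)$.
5. $G=\mathfrak S_3$: *irreducible sextics of torus type with three points $E_6$, and*
$$xyz((x+y+z)^3+\lambda xyz),\qquad \textstyle\prod_{\rm c}(xy+yz+zx+\lambda x^2).$$
6. $G=\mathbb Z_2^2$: *three members of a pencil of conics with four distinct base points; a smooth conic with four tangents; and, with $Q=xy+z^2$,*
$$Q(Q+\lambda x^2)(Q+\lambda y^2),\qquad xyz(x+y)Q.$$
7. $G=\mathbb Z_6$: $(z^3+4x^3-3xy^2)^2-y^6$ *and* $(z^3+x^2y)(z^3+x^2y+y^3)$.
8. $G=\mathbb Z_4$: $(xz^2+4y^3-3x^2y)^2-x^6$ *and* $xQ(xQ+y^3)$.
9. $G=\mathbb Z_3$: *the $\mathbb D_{14}$-sextics of* [2] *(two irreducible families, $3A_6$ and $3A_6+A_1$), the families*
$$xyz(x^2y+y^2z+z^2x+\lambda xyz),\quad \textstyle\prod_{\rm c}(yz+\lambda zx+\lambda^2xy),\quad xyz\prod_{\rm c}(x+\lambda y),$$
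*and the four curves*
$$xy(x+y)(z^3+xy^2),\qquad xy(xz^3+y^k(x+y)^{4-k}),\quad k=0,1,2.$$
10. $G=\mathbb Z_2$: *the curves $F(x,y,z^2+q(x,y))$, where $F$ is in Table 1 or in (1) and $q$ is any quadratic form; and the twenty curves of Table 2 in §3.5 that are not listed above.*

A sextic with a quadruple point at $(0:0:1)$ has the form
$$f=h\,(az^2+bz+c),\qquad \gcd(a,b,c)=1,\tag{2}$$
where $h,a,b,c$ are forms in $x,y$. Put $\Delta=b^2-4ac$. We give each root of $ha\Delta$ the *label* $(\alpha,\delta)=(\operatorname{ord}a,\operatorname{ord}\Delta)$, with a star if it is a root of $h$. The formal sum of the labels is the *type* of $B$.

**Theorem 1.3.3.** *A non-simple sextic has $G\ne1$ precisely in the following cases, where $v=yz+x^2$.*

*Sextics with a point of multiplicity six or five:*

1. $G=\mathbb C^2\rtimes\mathbb C^*$: *six concurrent lines.*
2. $G=\mathbb C^*$: *six lines, five of them concurrent.*

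*Sextics with a quadruple point:*

3. $G=\mathbb C^*$: $z(y^4z+x^5)$, $yz(y^3z+x^4)$, $xz(y^3z+x^4)$, $xyz(y^2z+x^3)$, $xyv(v+\lambda x^2)$.
4. $G=\mathfrak S_3$: $(xv+y^3)^2-\lambda x^3y^3$.
5. $G=\mathbb Z_n$, *where*
   - $n=6$: $(y^2z+x^3)^2-y^6$;
   - $n=5$: $x(xv^2-y^5)$;
   - $n=4$: $v(x^2v+y^4)$, $xy(v^2-y^4)$;
   - $n=3$: $(xv+\lambda y^3)^2-y^6$, $xv(xv+y^3)$, $yv(xv+y^3)$, $xy(v^2-xy^3)$;
   - $n=2$: $v(y^2v+x^4)$, $xy(v^2-x^2y^2)$.
6. $G=\mathbb Z_2^2$: *the types* $2(1,1)^*+2(0,2)$, $\ 2(1,1)^*+(0,4)$, $\ 2(0,0)^*+2(0,1)^*$.
7. $G=\mathbb Z_2$: *the curves $h(az^2+c)$ with $a\mid h$; the curves of type $2(1,0)+(2,10)$ that contain a conic; and the types*
$$\begin{gathered}
2(2,0)+2(0,5),\quad 2(1,0)^*+2(0,3),\quad 2(1,0)+2(0,3)^*,\\
2(2,0)+(0,10),\quad 2(1,0)^*+(0,6),\quad 2(0,k)^*+(2,6-2k)\ \ (0\le k\le3),\\
2(0,2)^*+(1,0)^*,\quad 2(0,5)+(4,0),\quad 2(0,4)+(4,2),\quad 2(0,4)+(3,0)^*.
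\end{gathered}$$

*Sextics with a non-simple triple point:*

8. $G=\mathbb C^*\rtimes\mathbb Z_2$: $\prod_{i=1}^3(yz+\lambda_ix^2)$.
9. $G=\mathbb C\rtimes\mathbb Z_2$: $\prod_{i=1}^3(v+\lambda_iy^2)$.
10. $G=\mathbb Z_3$: $F(x,y,yz+\lambda x^2)$, *where $F$ is the polynomial $A_8$ or $4A_2$ of Table 1.*
11. $G=\mathbb Z_2$: $C(x^2,y^2,yz)$, *where $C(X,Y,Z)$ is a cubic with $C(0,0,1)\neq0$ of one of the following kinds:*
    - *three concurrent lines, meeting $Y=0$ at three points;*
    - *a triangle, or a conic with a tangent, meeting $Y=0$ at exactly two points;*
    - *a cuspidal cubic with inflection tangent $Y=0$.*

The irreducible curves in Theorem 1.3.2 are those of [2]. We use that classification only for irreducible curves with a symmetry of order three. Curve 1.3.2(3) is an example in [2, §2.4]. The family $A_5+A_2+A_1$ and the three conics in 1.3.2(5) are treated in [3]. The substitution $u=z^2+q$ comes from [4], and the models of non-simple sextics used in §4 go back to [5]. Sextics with a one-parameter group of symmetries, stable or not, were listed by du Plessis and Wall [7].

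### 1.4. Contents of the paper

In §2 we express stability in terms of Euler characteristics. Theorems 1.3.2 and 1.3.3 are proved in §3 and §4, respectively. The conjecture on involutions is settled in §5.

## 2. The topological reduction

### 2.1. Euler characteristics

Every sextic has $\chi(B)=\mu(B)-18$. A plane curve singularity cannot split while keeping its total Milnor number [8], and a $\mu$-constant deformation is topologically trivial [9]. Hence *a sextic $B'$ close to $B$ lies in the stratum of $B$ if and only if $\chi(B')=\chi(B)$*. In that case each singular point persists.

Let $n(a)$ be the number of distinct roots of a binary form $a\neq0$. Consider a curve $au^2+bu+c=0$ in the total space of a line bundle over $\mathbb P^1$, with $a\ne0$ and $\Delta=b^2-4ac\ne0$. Counting fiber by fiber gives
$$\chi=4-n(a)-n(\Delta)+m,\tag{3}$$
where $m$ is the number of common roots of $a,b,c$.

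### 2.2. The covering $K3$-surface

Let $B$ be simple. Denote by $X$ the singular double plane $w^2=f$, by $\tau$ its deck translation, and by $\tilde X$ its minimal resolution. Let $S\subset H^2(\tilde X)$ be spanned by the exceptional curves and the pull-back $\ell$ of a line, and put $T=S^\perp$. Then $\operatorname{rk}T=21-\mu(B)$ and $H^2(X;\mathbb Q)=\mathbb Q\ell\oplus T_{\mathbb Q}$.

We use the following facts from [2, §§2.3, 2.4], where irreducibility is not needed for them.

- The group $\operatorname{Sym}B$ is finite.
- If $\mu(B)\le18$, a symmetry is stable if and only if one of its two lifts to $X$ acts trivially on $T$.
- If $\mu(B)=19$, the largest possible value, every symmetry is stable.

If a matrix $M$ represents $g$ and $f\circ M=\theta f$, put $\rho(g)=(\det M)^2/\theta$. The lifts of $g$ multiply the holomorphic $2$-form by $\pm\sqrt{\rho(g)}$. Let $G_0=G\cap\operatorname{Ker}\rho$. If $G\ne G_0$, then $\mu(B)=19$ and the lifts act by rotations on the definite rank two lattice $T$. Hence $|G/G_0|\le3$.

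For any lift $\tilde g$, the Lefschetz formula reads
$$\chi(X^{\tilde g})=3+\operatorname{tr}(\tilde g|_T).\tag{4}$$

**Proposition 2.2.1.** *Let $g\ne1$ be a symmetry with $\rho(g)=1$, and let $\tilde g$ be its symplectic lift. Then $g$ is stable if and only if $\tilde g$ has exactly $24-\mu(B)=6-\chi(B)$ fixed points in $X$. In this case $g$ has order $2$ or $3$.*

*Proof.* The symmetry is stable if and only if $\tilde g|_T=\mathrm{id}$. As $\tilde g$ has finite order and isolated fixed points, the first statement follows from (4).

Each fixed point in $X$ has a fixed point of $\tilde X$ above it, since the exceptional fibers are trees of rational curves. A symplectic automorphism of finite order $\ge4$ has at most four fixed points in $\tilde X$ [11], whereas $24-\mu(B)\ge5$. ∎

## 3. Proof of Theorem 1.3.2

In this section $B$ is simple.

### 3.1. Involutions in $G_0$

The involution $z\mapsto-z$ has axis $L=\{z=0\}$ and center $O=(0:0:1)$. It has $\rho=1$ if and only if $f=F(x,y,z^2)$. Let $\bar B$ be the curve $F=0$ in the cone $\mathbb P(1,1,2)$ with its vertex removed.

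**Proposition 3.1.1.** *The following are equivalent:*

- *the involution is stable;*
- $\chi(\bar B)=2$;
- *up to a scalar and an automorphism of the cone, $F$ is in Table 1 or in (1).*

*Proof.* Let $n=\#(B\cap L)$. Put $o=1$ if $O\in B$, and $o=0$ otherwise. The symplectic lift $(z,w)\mapsto(-z,-w)$ has $n+2-o$ fixed points, and $\chi(B)=2\chi(\bar B)-n+o$. By Proposition 2.2.1, the first two conditions are equivalent.

If $O\notin B$, then $\bar B$ is a complete trigonal curve of arithmetic genus four, and the condition is $\mu(\bar B)=8$. Thus $w^2=F$ defines an extremal rational elliptic surface. By Miranda and Persson [10], such a surface has one of sixteen configurations of singular fibers. The configuration determines the surface, except that $2I_0^*$ has an arbitrary $j$-invariant. Table 1 contains a representative of each.

If $O\in B$, then $F=au^2+bu+c$, where $a\ne0$ is a quadratic form because $O$ is simple. By (3), the condition is $n(a)+n(\Delta)-m=2$. Shifting $u$ changes $b$ by any multiple of $a$.

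Let $a=xy$. Then every root of $\Delta$ is a common root of $a,b,c$. If $xy\mid F$, we get $F=xy(u^2-D)$ with $D=x^2y^2$, $x^3y$ or $x^4$. Otherwise $F=x(yu^2+b'u+c')$ with $b'^2-4yc'=x^6$, and a shift gives $b'=\pm x^3$, $c'=0$. This is the first row of (1).

Let $a=x^2$. Then exactly one root of $\Delta$ is not a common root.

- If $x\nmid F$, then $\Delta=y^8$ or $x^8$. This gives $u(x^2u+y^4)$ or $(xu+y^3)^2-x^6$.
- If $F=x(xu^2+b'u+c')$, then $b'^2-4xc'=x^iy^{6-i}$ with $i\le5$. For $i=0$ we get $xu(xu+y^3)$. For $i>0$ we can make $b'=0$. As $F$ is reduced, $i=1$, and we get $x(xu^2+y^5)$. ∎

### 3.2. Four-groups in $G_0$

**Proposition 3.2.1.** *One has $G_0\supset\mathbb Z_2^2$ if and only if $B$ is in item (4) or in one of the first three families of item (6).*

*Proof.* After diagonalizing the group, $f=C(x^2,y^2,z^2)$ for a reduced cubic $C(X,Y,Z)$. Let $n_i$ be the number of points of $C$ on the $i$-th coordinate line. The three quotient curves of §3.1 have Euler characteristics $2\chi(C)-n_i-n_j$. So all three involutions are stable if and only if
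$$n_1=n_2=n_3=\chi(C)-1.$$
No coordinate vertex is singular on $C$, since $B$ has no point of multiplicity $\ge4$.

If $\chi(C)=2$, then $C$ is a cuspidal cubic or a conic with a chord. Only two lines meet such a curve at a single point, so this case does not occur.

If $\chi(C)=4$, then $C$ consists of three lines through a point off the coordinate triangle. Then $B$ consists of three conics of a pencil with four base points.

If $C$ is a triangle, each coordinate line contains one of its vertices. After rescaling, $C=\prod_{\rm c}(X+\lambda Y+\lambda^2Z)$, which gives item (4).

Finally, let $C$ be a conic with a tangent. Each coordinate line touches the conic or passes through the tacnode, and at most one does the latter.

- If none does, the conic pulls back to the four lines $x\pm y\pm z$, and the tangent pulls back to an inscribed smooth conic.
- If $Z=0$ does, the conic has the form $l^2=XY$. It pulls back to two conics, which have fourfold contact with the pull-back of the tangent at two distinct points. This is $Q(Q+\lambda x^2)(Q+\lambda y^2)$.

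Conversely, every member of these families arises in this way. ∎

### 3.3. Elements of order three in $G_0$

Let $g$ have order three and $\rho(g)=1$. Its symplectic lift fixes every point over $\operatorname{Fix}g$, so $\operatorname{Fix}g$ consists of three points. In eigencoordinates, $f$ is a polynomial in $x^3,y^3,z^3,xyz$. Hence a fixed point lying on $B$ is of type $A_1$ or $D_4$, the other possibilities being non-simple. If $k$ fixed points lie on $B$, Proposition 2.2.1 says that
$$g\text{ is stable}\iff\chi(B)=k.\tag{5}$$
Since $\chi(B)\le1$, stability implies $k\le1$.

**Lemma 3.3.1.** *If $g$ is stable and $B$ is reducible, then $g$ moves a component of $B$.*

*Proof* (cf. [6] and [2, §3.2]). Suppose that $g$ preserves each component. Let $\tilde S$ be the primitive hull of $S$, and let $K=\tilde S/S\subset S^*/S$. Then $K$ is the torsion subgroup of $\operatorname{Cl}X/\mathbb Z\ell$.

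Let $D$ be a divisor with $2D\sim m\ell$. Then $D+\tau D\sim m\ell$, so $\tau D\sim D$. By Hilbert's Theorem 90, $D$ is equivalent to a $\tau$-invariant divisor. Such a divisor is a combination of pull-backs and components of the ramification curve. Hence $\tilde g$ fixes the elements of order two in $K$. Having order three, it acts trivially on the $2$-primary part of $K$.

It then acts trivially on the $2$-primary part of the dual group $(S^*/S)/K^\perp$. It also acts trivially on $K^\perp/K\cong T^*/T$. Therefore it acts trivially on the $2$-primary part of $S^*/S$.

A point common to two components is of type $A_{2i-1}$, $D_i$ or $E_7$. These lattices have even determinant, so the point is fixed by $g$. It is thus unique, and of type $A_1$ or $D_4$. This is impossible, as a component meets the rest of $B$ with total multiplicity at least five. ∎

**Proposition 3.3.2.** *A reducible $B$ has an element of order three in $G_0$ if and only if it is in one of the items (2)–(5), or in one of the three families with a parameter in item (9). For these curves $G$ is as stated in Theorem 1.3.2.*

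*Proof.* By the lemma, $B$ is an orbit of three smooth conics, or the union of an orbit $R$ of three lines and a cubic $C$. In the latter case $C$ is, in eigencoordinates, a combination of $x^3,y^3,z^3,xyz$. As $k\le1$, it is smooth, or irreducible with a node at a fixed point, or a union of three lines.

*Six lines.* If there are $t$ triple points, then $\mu=15+t$, so $t=3$ or $4$. Any two triple points are then joined by a line of $B$, and no three are collinear. This gives $xyz\prod_{\rm c}(x+\lambda y)$ or item (2).

*Three lines and an irreducible cubic.* Whether $R$ is a triangle or is concurrent, (5) reads $\#(R\cap C)=3$.

If $R=x^3+y^3$, then $C$ is smooth and each line is an inflection tangent. This forces $C=x^3+y^3+z^3$ after rescaling, which is item (3).

Otherwise take $R=xyz$, with $g$ the cyclic permutation. Then
$$C=\alpha(x^3+y^3+z^3)+\beta(x^2y+y^2z+z^2x)+\gamma(xy^2+yz^2+zx^2)+\lambda xyz.$$
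If $R\cap C$ consists of the vertices, then $\alpha=\beta\gamma=0$, which is the first family in (9). If not, $C|_{z=0}$ is a cube, and a diagonal change gives the first equation in (5).

*Three conics.* Here $\chi(B)=6-\sum(r_P-1)$, where $r_P$ is the number of conics through $P$. By (5), either the singular points form one orbit of triple points, or any two conics meet at exactly two points.

In the first case, place the triple points at the coordinate vertices. The standard Cremona transformation takes $B$ to a triangle inscribed in the coordinate triangle. This gives $\prod_{\rm c}(yz+\lambda zx+\lambda^2xy)$.

Suppose that the conics are pairwise bitangent. Scale their equations so that $C_1-C_2=z^2$, $C_2-C_3=x^2$ and $C_3-\kappa C_1=y^2$, where $x,y,z$ are the three distinct chords of contact. Then $(1-\kappa)C_1=x^2+y^2+z^2$. So $x,y,z$ are independent, and a rescaling gives item (4).

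Suppose that the conics osculate pairwise. If the three points of osculation are not collinear, take them as the vertices, with $g$ cyclic. One of the conics is $xy+z(ax+by)+cz^2$, where $c\ne ab$. Osculation with its image at $(0:1:0)$ means $ab=1$ and $(1-c)(a-b^2)=0$. Hence $b^3=1$, and a diagonal change makes $a=b=1$. This is the second equation in (5).

If these points lie on a line $w=0$, let $g$ fix $w$ and permute forms $x,y,z$ with $x+y+z=0$. The conic is $xy+w(ax+by)+cw^2$. Osculation now gives $a=b$ and $c=ab$, so the conic is singular, a contradiction.

All the curves found satisfy (5). It remains to compute their groups. The curves (2) and (3) have $\mu=19$, and their groups are immediate. In the other families the coordinate triangle is determined by the curve, so every symmetry is monomial. Inspection of the equations gives the stated groups for generic $\lambda$, and also for the members with $\mu=19$. This bounds $G$ from above.

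The involutions in (4) are stable by Proposition 3.2.1. For the two equations in (5) with $\mu=18$, the transposition of $x,y$ has $(n,o)=(5,1)$ and $(4,0)$, in the notation of §3.1. Its symplectic lift has six fixed points, so it is stable. ∎

The lists above and [2, Theorem 1.3.1] show that a sextic with $\mu=19$ and $|G_0|>2$ has one of the sets of singularities
$$\begin{gathered}3E_6+A_1,\quad 3A_6+A_1,\quad 3D_6+A_1,\quad 3A_5+4A_1,\\ 3A_5+D_4,\quad 4D_4+3A_1,\quad 2A_7+A_3+2A_1.\end{gathered}\tag{6}$$

### 3.4. The case $|G/G_0|=3$

Here $\chi(B)=1$. Choose $g\notin G_0$ of order a power of three. Its lift of odd order fixes the whole preimage of $\operatorname{Fix}g$, and by (4) this preimage has $\chi=2$. So $\operatorname{Fix}g$ cannot consist of three points, and $g=\operatorname{diag}(1,1,\zeta)$. Since $g^3\in G_0$, §3.3 gives $\zeta^3=1$. If $L\subset B$, then also $O\in B$, and the preimage has $\chi=3$. Therefore
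$$f=az^6+bz^3+c,$$
where $n(c)=4$ if $a\ne0$, and $n(c)=3$ if $a=0$. In both cases $\chi(B)=1$ means that the curve $B^\circ=\{au^2+bu+c=0,\ u\ne0\}$ has $\chi=-1$.

Let $a\ne0$. By (3), $\chi(B^\circ)=4-n(c)-n(\Delta)$, so $n(\Delta)=1$. Thus $f=(z^3+e)^2-y^6$, where $e^2-y^6$ has four distinct roots. This means that $e(x,1)$ has degree two or three and all its critical values are $\pm1$. Up to sign and an affine change of $x$, it is $x^3+1$, $4x^3-3x$ or $x^2+1$. We get item (3) and the two curves (7). The latter have singularities $3A_5+2A_2$ and $A_{17}+A_2$.

Let $a=0$. Then $\chi(B^\circ)=2-n(bc)$, so the roots of $b$ are among the three roots of $c$. As $B$ is reduced and simple, $b$ is not a cube, $\operatorname{ord}c\le3$ at each root of $b$, and $\operatorname{ord}c=1$ at a double root of $b$. Thus the orders at the three points are as follows:

- $b$ has orders $(1,1,1)$, and $c$ has orders $(2,2,2)$ or $(1,2,3)$;
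- $b$ has orders $(2,1,0)$, and $c$ has orders $(1,k+1,4-k)$ with $k=0,1,2$.

We get item (3) again and the four curves in (9). Their singularities are
$$E_7+D_4+A_5+3A_1,\quad D_{10}+E_6+3A_1,\quad D_{10}+D_4+A_5,\quad D_{10}+E_7+A_2.$$

By (6), the six new curves have $|G_0|\le2$, so $G_0$ is central. The curves (7) have an evident involution, and $G=\mathbb Z_6$. For the other four, an involution commuting with $g$ would fix the three roots of $c$, which are distinguished by the orders of $b$ and $c$. It would therefore be $z\mapsto-z$, which is not a symmetry. Hence $G=\mathbb Z_3$.

### 3.5. Involutions outside $G_0$

Now $f=z(az^4+bz^2+c)$, where $a,b,c$ have degrees $1,3,5$. The involution is stable if and only if $\mu(B)=19$. With $B^\circ$ as above, $\chi(B)=3+2\chi(B^\circ)$, so the condition is again $\chi(B^\circ)=-1$. The singular points on $L$ are simple if and only if
$$\operatorname{ord}c\le3\text{ everywhere, and }\operatorname{ord}c\le2\text{ at the roots of }b.\tag{7}$$

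If $a=0$, the condition is $n(bc)=3$. The forms $b,c$ have no common multiple root, and $c\ne0$ at a triple root of $b$, since $O$ is simple. Together with (7), this leaves the five equations in Table 2.

Let $a\neq0$, with root $x_0$, and put $U=4ac$. By (3), the condition is
$$n(U)+n(\Delta)+\varepsilon=5,\tag{8}$$
where $\varepsilon=1$ if $c(x_0)=0\ne b(x_0)$, and $\varepsilon=0$ otherwise. The function $J=U/\Delta$ is not constant, as otherwise $\varepsilon=0$ and $n(U)=n(\Delta)$. Note that $J+1=b^2/\Delta$.

Let $Z$ be the set of common roots of $U$ and $b$. At a point of $Z$, let $p,q,r$ be the orders of $U,\Delta,b$, and put $s=\min(p,q)$. Put $\sigma=1$ if the value of $J$ there is $0,-1$ or $\infty$, and $\sigma=0$ otherwise.

One has $\deg J=6-\sum s$, and $b$ has at most $3-\sum r$ roots outside $Z$. By the Riemann–Hurwitz formula, $J^{-1}\{0,-1,\infty\}$ has at least $\deg J+2$ points. Hence
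$$n(U)+n(\Delta)\ge5+\sum_Z(r+2-s-\sigma).$$

The two smallest of $p,q,2r$ are equal. By (7), $p\le3$, and $p=3$ is possible only at $x_0$. It follows that each summand is nonnegative, and that it vanishes only if $(p,q,r)$ is $(2,q,1)$ with $q\ge3$, or $(3,2,1)$, or $(3,3,2)$. Thus (8) is equivalent to the following conditions:

- $J$ is unramified outside $\{0,-1,\infty\}$, and the roots of $b$ outside $Z$ are simple;
- each point of $Z$ is of one of the three kinds just listed;
- $x_0$ either lies in $Z$ or is a simple root of $U$.

Consider the connected plane graph $J^{-1}[-1,0]$, with vertices at the zeros of $J$. Its faces correspond to the poles, and its valencies are at most three by (7). The three kinds of points of $Z$ are, respectively, a face, a leaf, and the free end of a half-edge. We star the points of the first two kinds.

With $k$ stars, the graph has $3-k$ edges, or $1-k$ edges and a half-edge. The point $x_0$ is a leaf, a starred face, or the free end. Every other star is on a face. Conversely, by the Riemann existence theorem, such a marked graph determines $U$, $\Delta$ and $\pm b$, hence a unique pair consisting of a simple sextic and an involution.

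There are eighteen marked graphs. Table 2 lists them as (valencies; degrees of faces), with $x_0$ underlined, or with the prefix $\circ$ if $x_0$ is a free end. The singularities are read from the local equations:

- an unmarked vertex of valency $1,2,3$ gives $A_1,D_4,E_7$;
- a face of degree $e$ other than $x_0$ gives $2A_{e-1}$, or $D_{2e+6}$ if it is starred;
- $x_0$ gives nothing at an unstarred leaf, $D_6+2A_1$ at a starred leaf, $2D_{e+2}+A_1$ at a face (with $D_3=A_3$), and $D_{10}$ at a free end.

**Table 2.** Stable involutions whose axis is a component

| Graph | Singularities | Graph or equation | Singularities |
|---|---|---|---|
| $(\underline1,1,2,2;6)$ | $2D_4+2A_5+A_1$ | $(\underline1^*,1,2;4)$ | $D_6+D_4+2A_3+3A_1$ |
| $(\underline1,1,1,3;6)$ | $E_7+2A_5+2A_1$ | $(\underline1^*,3;3,1)$ | $E_7+D_6+2A_2+2A_1$ |
| $(\underline1,2,3;5,1)$ | $E_7+D_4+2A_4$ | $(\underline1^*,1;2^*)$ | $D_{10}+D_6+3A_1$ |
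| $(\underline1,2,3;4,2)$ | $E_7+D_4+2A_3+2A_1$ | $\circ(1,2;3)$ | $D_{10}+D_4+2A_2+A_1$ |
| $(\underline1,1,2;4^*)$ | $D_{14}+D_4+A_1$ | $\circ(3;2,1)$ | $E_7+D_{10}+2A_1$ |
| $(\underline1,3;3^*,1)$ | $E_7+D_{12}$ | $\circ(1;1^*)$ | $D_{10}+D_8+A_1$ |
| $(\underline1,3;3,1^*)$ | $E_7+D_8+2A_2$ | $xyz(x+y)(xy+z^2)$ | $2D_6+D_4+3A_1$ |
| $(1,1,2;\underline4^*)$ | $2D_6+D_4+3A_1$ | $yz(x^2z^2+y(x+y)^3)$ | $E_7+2D_6$ |
| $(1,3;\underline3^*,1)$ | $E_7+2D_5+2A_1$ | $xyz(xz^2+(x+y)^3)$ | $E_7+D_8+4A_1$ |
| $(1,3;3,\underline1^*)$ | $E_7+2A_3+2A_2+2A_1$ | $xyz(xz^2+y(x+y)^2)$ | $D_8+D_6+D_4+A_1$ |
| $(2,2;\underline2^*,2)$ | $4D_4+3A_1$ | $z(x^3z^2+y^2(x+y)^3)$ | $E_8+E_7+D_4$ |
| $(2;\underline1^*,1^*)$ | $D_8+D_4+2A_3+A_1$ | | |

The entry $4D_4+3A_1$ is item (2). By (6), all other entries have $|G_0|\le2$. If $|G_0|=2$, then $G=\mathbb Z_2^2$ has two non-conjugate involutions outside $G_0$, so the curve appears twice in the table.

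Only $2D_6+D_4+3A_1$ is repeated, and $xyz(x+y)(xy+z^2)$ does have the extra symmetry $x\leftrightarrow y$. So these two entries are the last curve of item (6). The remaining twenty curves have $G=\mathbb Z_2$.

### 3.6. Elements of order four

Let $g\in G$ have order four. Then $\rho(g)=-1$, $\mu(B)=19$, and $g^2\in G_0$. Write $g$ as $z\mapsto iz$ together with a linear map $\gamma$ of $(x,y)$ such that $\gamma^2=1$. The condition on $\rho$ says that $f$ is invariant. Hence $f=az^4+bz^2+c$, where $\gamma$ preserves $a,c$ and changes the sign of $b$.

By §3.1, $f=F(x,y,z^2+q)$ with $F$ in (1), and the fixed point count gives $n(c)=4$. Every $F$ in (1) has $n(\Delta)\le2$. So $b\ne0$, and $\gamma$ is a reflection.

If $a=xy$, then $\gamma$ interchanges $x$ and $y$. As it preserves $\Delta$, we have $F=xyu(u+xy)$ and $2q+xy=\lambda(x^2-y^2)\ne0$. Then $B$ consists of three conics of a pencil with four base points, and $\mu=19$ gives item (2).

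If $a=x^2$, we may take $\gamma=\operatorname{diag}(1,-1)$, so $b$ is odd and $c$ is even in $y$. This excludes $u(x^2u+y^4)$ and $x(xu^2+y^5)$. For the other two polynomials it forces $q=\lambda xy$, and $n(c)=4$ gives the curves (8). Their singularities are $A_{17}+2A_1$ and $A_{11}+A_5+A_3$. By (6), $G=\mathbb Z_4$.

### 3.7. End of the proof

By Proposition 2.2.1, either $G_0$ has an element of order three, or it is an elementary abelian $2$-group. In the latter case $|G_0|\le4$, since $G_0\subset PGL(3,\mathbb C)$.

The first case is covered by Proposition 3.3.2 and, for irreducible curves, by [2, Theorem 1.3.1]. That theorem gives the irreducible curves of items (1), (5) and (9), with the stated groups. The second case is covered by Propositions 3.1.1 and 3.2.1.

The case $|G/G_0|=3$ is §3.4. If $|G/G_0|=2$, then $G\smallsetminus G_0$ contains an element of order two or four, and §3.5 or §3.6 applies. ∎

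## 4. Proof of Theorem 1.3.3

A stable symmetry is a limit of symmetries of generic curves of the stratum. So, whenever the symmetries of generic curves extend continuously over the stratum, they form the group $G$. A point of multiplicity $\ge4$ is unique, hence fixed by all symmetries.

### 4.1. Multiplicity six and five

A generic set of five or six points of $\mathbb P^1$ has no symmetries. This gives items (1) and (2).

Any other sextic with a quintuple point has the form $h(az+b)$, with $\gcd(a,b)=1$ and $\deg a\ge1$. One has $\chi(B)=3-n(ha)+\deg h$. So the $N=n(ha)$ roots and the form $b$ can be made generic within the stratum. A symmetry is determined by the induced map $\gamma\in PGL(2,\mathbb C)$, which preserves $h$, $a$ and $b\bmod a$ up to scalars. We claim that $\gamma=1$.

Let $N\ge3$ and $\gamma\ne1$. There are finitely many candidates for $\gamma$, and $b$ is generic. So $\gamma$ acts trivially on the scheme $\{a=0\}$, that is, the roots of $a$ are simple and fixed. A nontrivial symmetry of a generic configuration fixes at most one of its points, and none unless $N=3$. Hence $N=3$ and $\deg a=1$, which contradicts $N\ge\deg h=4$.

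If $N=2$, both roots are fixed, as $\deg ha$ is odd. One of them is a multiple root of $a$, and the first two Taylor coefficients of $b$ there force $\gamma=1$.

If $N=1$, then $a=t^4$ or $t^5$ in an affine coordinate $t$. The normalization $b=1+\lambda t^2+\nu t^3+\cdots$ determines $t$ up to a scalar, and again $\gamma=1$.

### 4.2. Quadruple points

We use the form (2). Up to $z\mapsto z+l(x,y)$, the curve is given by $h$, $a$, $\Delta$ and a class $b\bmod a$ with $b^2\equiv\Delta$. Its symmetries correspond, modulo scalars, to the pairs $(\gamma,\kappa)\in GL(2,\mathbb C)\times\mathbb C^*$ such that $\gamma$ preserves the labelled points and
$$\Delta\circ\gamma=\kappa^2\Delta,\qquad b\circ\gamma\equiv\kappa b\pmod a.\tag{9}$$

Call $\alpha$ the *height* of an unstarred label, and $\alpha+1$ that of a starred one. The heights add up to $4$, and $\sum\delta=10-2\deg h$. If $\alpha,\delta>0$ at a point, then $c\ne0$ there. Hence either $\alpha=\delta$, or the smaller of the two is even. In a local coordinate $t$, the solutions of $b^2\equiv\Delta\bmod t^\alpha$ are
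$$b\equiv\pm\sqrt\Delta+\sum_{\alpha-\delta/2\le k<\alpha}\lambda_kt^k\quad(\delta<\alpha),\qquad b\equiv\sum_{\alpha/2\le k<\alpha}\lambda_kt^k\quad(\delta\ge\alpha).\tag{10}$$
We call the $\lambda_k$ *free coefficients*. There are $\lfloor\frac12\min(\alpha,\delta)\rfloor$ of them.

By (3), $\chi(B)=5-n(ha)-n(h\Delta)+\deg h$. So moving the labelled points and the free coefficients is equisingular. So is splitting an unstarred label $(1,1)$ into $(1,0)+(0,1)$.

There are no other small equisingular deformations. Indeed, each term of the formula can only decrease under perturbation, so all are constant. A label can then change only by an unstarred $(\alpha,\delta)$ splitting into $(\alpha,0)+(0,\delta)$. For $\delta\ge2$ this would create a new singular point.

Assume now that $B$ is generic, so that it has no unstarred label $(1,1)$. Let $N$ be the number of labelled points.

*Symmetries with $\gamma=1$.* A nontrivial one has $\kappa=-1$, and it exists if and only if $a\mid b$. By (10), this means that every root of $a$ has label $(1,1)^*$. Equivalently, $f=h(az^2+c)$ with $a\mid h$. These curves have $N\ge3$.

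From now on $\gamma$ is not a scalar, so $N\le4$. If $N\ge3$, then $\gamma$ cannot induce a $3$-cycle, since the heights add up to $4$. So we may take $\gamma=\operatorname{diag}(1,-1)$ and $\kappa=\pm1$. Points interchanged by $\gamma$ have no free coefficients. Their labels are therefore $(\alpha,0)$ or $(0,\delta)$, starred or not, or $(1,1)^*$.

*The case $N=4$.* Here $\gamma$ interchanges two pairs of points. The sum conditions leave the five types with four labels in items (6) and (7). In each of them $\gamma$ is unique, and the roots of $a$ form at most one pair. Hence (9) holds for a suitable sign $\kappa$.

*The case $N=3$.* Here $\gamma$ interchanges two points and fixes the third. The sum conditions leave the following possibilities.

| Interchanged label | Fixed label |
|---|---|
| $(2,0)$, $(1,0)^*$, $(1,1)^*$ | $(0,10)$, $(0,6)$, $(0,4)$, respectively |
| $(1,0)$ | $(2,10)$ |
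| $(0,k)^*$ | $(2,6-2k)$, or $(1,0)^*$ for $k=2$ |
| $(0,k)$ | $(4,10-2k)$, or $(3,8-2k)^*$ for $k=3,4$ |

At the fixed point, the exponents in (10) must have the same parity. This excludes exactly $(3,2)^*$ and $(4,\delta)$ with $\delta\ge4$.

In the remaining cases the roots of $a$ form at most one orbit, so that (9) can be satisfied, with one exception: the type $2(1,0)+(2,10)$. There $\Delta=t^{10}$ and $\kappa=-1$. Condition (9) requires $b=\pm t^5$ with the same sign at both simple roots of $a$. The identity $4af=(2az+b)^2-t^{10}$ shows that $B$ is then a conic and a quartic. With opposite signs, it consists of two cubics.

Together with the symmetries having $\gamma=1$, this gives items (6) and (7).

*The case $N=2$.* Put the point of larger height at $t=0$ and the other one at $\infty$, so that $\Delta=t^\delta$. Remove from $b$ the monomials divisible by the form $a$. For $\gamma\colon t\mapsto\zeta t$, condition (9) says that $\kappa^2=\zeta^\delta$, and that $\kappa=\zeta^k$ for each exponent $k$ in $b$.

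If the first label is $(4,\delta)$ with $\delta\ge4$, or has $(\alpha,\delta)=(3,2)$, then $b$ has consecutive exponents. If $(\alpha,\delta)=(3,3)$, then $\kappa=\zeta^2$ and $\kappa^2=\zeta^3$. In these cases $\zeta=1$. The other types are as follows.

| Type | Exponents | Condition on $\zeta$ |
|---|---|---|
| $(4,0)+(0,10)$, $(3,0)^*+(0,8)$, $(3,0)+(0,8)^*$, $(2,0)^*+(0,6)^*$ | $0$ | none |
| $(4,2)+(0,8)$ | $1,3$ | $\zeta^2=1$ |
| $(2,\delta)^*+(0,6-\delta)^*$, $2\le\delta\le6$ | $1$ | $\zeta^{\delta-2}=1$ |
| $(2,7)+(1,1)^*$ | $1$ | $\zeta^5=1$ |
| $(2,8)^*+(1,0)$, $(2,8)+(1,0)^*$ | $1,4$ | $\zeta^3=1$ |
| $(2,\delta)+(2,10-\delta)$, $5\le\delta\le8$ | $1,4$ | $\zeta^3=\zeta^{\delta-2}=1$ |
| $(2,10)+(2,0)$ | $1,5$ | $\zeta^4=1$ |

The two points can be interchanged only for the type $2(2,5)$. This type has the symmetric equation of item (4). Writing out $c=(b^2-\Delta)/4a$ and rescaling, we obtain items (3), (4), and (5) with $n\le5$.

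*The case $N=1$.* The type is $(4,10)$, and $b=\lambda_2x^3y^2+\lambda_3x^2y^3$ with $\lambda_2\ne0$. A unique shift $x\mapsto x+sy$ removes $\lambda_3$. Then (9) gives $\zeta^6=1$, which is item (5) with $n=6$.

In every case the symmetries found exist for all admissible positions of the points and values of the free coefficients, and they vary continuously. None of the types found contains both unstarred labels $(1,0)$ and $(0,1)$. Hence curves with an unstarred label $(1,1)$ have $G=1$.

### 4.3. Triple points: the trigonal model

A non-simple triple point $P$ has an infinitely near triple point. Take $P=(0:0:1)$, with tangent $y=0$. Then $f$ is a polynomial in $x,y,yz$. Completing the cube and changing $z$, we get
$$f=F(x,y,yz+\lambda x^2),\qquad F=u^3+g_2(x,y)u+g_3(x,y).$$

Let $\bar B=\{F=0\}$, a trigonal curve in the Hirzebruch surface $\Sigma_2$. Let $\Phi$ be the fiber $y=0$, and let $p=(1,0,\lambda)\in\Phi$. Then $B\smallsetminus\{y=0\}\cong\bar B\smallsetminus\Phi$. The line $y=0$ lies in $B$ if and only if $p\in\bar B$. In that case $p$ is a smooth point of $\bar B$, since $B$ is reduced.

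The symmetries of $B$ fixing $P$ correspond to the substitutions
$$(x,y,u)\mapsto(x+sy,\ \zeta y,\ \eta u)\tag{11}$$
that preserve $\bar B$ and satisfy $\eta\lambda=\lambda$.

One has $\chi(B)=\chi(\bar B)-\#(\bar B\cap\Phi)+1$, with one added if $p\in\bar B$. By §2.1, a small deformation of $(F,\lambda)$ is equisingular if and only if it preserves the following data:

- the singular points of $\bar B$, those on $\Phi$ staying on $\Phi$;
- the number $\#(\bar B\cap\Phi)$;
- the incidence of $p$ and $\bar B$.

Let $V\cong\mathbb C^{12}$ be the space of pairs $(g_2,g_3)$. Denote by $\mathcal S\subset V$ the germ at $F$ defined by the first two conditions.

If $\bar B$ has a non-simple point, then $g_2,g_3$ are multiples of $l^4,l^6$ for a linear form $l$, and this persists along $\mathcal S$. We may take $l=x$ or $l=y$, which gives the curves (8) and (9). For generic $\lambda_i$, the substitutions (11) form the groups $\mathbb C^*$ and $\mathbb C\rtimes\mathbb Z_2$, respectively. In the first case $y\leftrightarrow z$ interchanges the two non-simple points. All these symmetries exist for all $\lambda_i$, which proves (8) and (9).

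From now on $\bar B$ has simple singularities. Then $P$ is fixed by all symmetries. Also $\mu(\bar B)\le8$, because $w^2=F$ defines a rational elliptic surface.

### 4.4. Versality

For $Q\in\bar B\smallsetminus\Phi$, let $\mathcal N_Q$ be the Tjurina algebra of $\bar B$ at $Q$. For $Q\in\bar B\cap\Phi$, put
$$\mathcal N_Q=\begin{cases}\mathcal O_Q/(F,F_u,yF_y)&\text{if $Q$ has multiplicity at most two},\\ \mathcal O_Q/(F,F_u,\mathfrak m_QF_y)&\text{if $Q$ is a triple point.}\end{cases}$$

In the first case the germ of $(\bar B,\Phi)$ is $u$, $u^2+y^k$, $u^3+y$, $u^3+uy$ or $u^3+y^2$. These are simple boundary singularities [1], so their equisingular deformations are trivial. In the second case $\mathcal N_Q$ is the Tjurina algebra extended by $F_y$, which accounts for $Q$ staying on $\Phi$. Thus, in all cases, $\mathcal N_Q$ is the normal space to the smooth local condition defining $\mathcal S$. Put $\mathcal N=\bigoplus\mathcal N_Q$.

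**Lemma 4.4.1.** *The restriction map $V\to\mathcal N$ is onto. Hence $\mathcal S$ is smooth, with normal space $\mathcal N$.*

*Proof.* As in [7], the obstruction is a vector field. Let $E$ be the exceptional section, and put $\Theta=T_{\Sigma_2}(-\log(E+\Phi))$. This sheaf is an extension of $\mathcal O(\Phi)$ by $\mathcal O(E+2\Phi)$, so $H^1(\Theta)=0$.

Differentiating $F$ gives a map $\Theta\to\mathcal O_{\bar B}(\bar B)$, whose cokernel surjects onto $\mathcal N$. Let $\Theta'$ be its kernel and $\mathcal I$ its image. The sections of $\mathcal O_{\bar B}(\bar B)$ are spanned by $V$ and multiples of $F_u$. So it suffices to show that $H^1(\mathcal I)=0$. This space embeds in $H^2(\Theta')$.

The sheaf $\Theta'$ is locally free of rank two, with determinant $-(K_{\Sigma_2}+E+\Phi+\bar B)$. Since $2K_{\Sigma_2}+E+\Phi+\bar B\sim-\Phi$, Serre duality gives $H^2(\Theta')^*=H^0(\Theta'(-\Phi))$. A nonzero section would yield two linearly independent vector fields tangent to $\bar B$.

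However, the discriminant of $F$ has at least two roots, as a root of order twelve would give $\mu(\bar B)\ge10$. Only finitely many automorphisms of $(\Sigma_2,\bar B)$ act trivially on the base. So the automorphism group has dimension at most one, a contradiction. ∎

### 4.5. The general case

Assume that $p$ is not a point of threefold intersection of $\bar B$ and $\Phi$. We claim that $\lambda\ne0$ on a dense subset of the stratum near $B$.

This is clear if $p\notin\bar B$. It is also clear if $F(1,0,u)$ has a double root, for then both its roots are nonzero. If $\Phi$ is transversal to $\bar B$, it suffices to show that $g_3(1,0)$ does not vanish identically on $\mathcal S$. When $g_3\not\equiv0$, move the fiber $\Phi$. When $g_3\equiv0$, first apply the equisingular deformation $u(u^2+\varepsilon eu+g_2)$, where $e\ne0$ is a quadratic form vanishing to order at least $m/2$ at each root of $g_2$ of multiplicity $m\ge2$.

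Hence stable symmetries, and their extensions, have $\eta=1$. The substitutions (11) with $\eta=1$ that preserve $F$ form a cyclic group of order at most six, since $F$ depends on both variables in any linear coordinates $x,y$. Write an element $g$ of order $n$ as $y\mapsto\zeta y$.

Nearby elements of order at most six are conjugate to $g$ by small shifts $x\mapsto x+sy$. So $g$ is stable if and only if it acts trivially on an invariant slice of $\mathcal S$ transversal to these shifts. By Lemma 4.4.1, this is equivalent to the following condition:

(∗) *each nontrivial character of $\langle g\rangle$ has the same multiplicity in $V/\mathbb C\,yF_x$ and in $\mathcal N$.*

The space $V$ has basis $uy^k$ ($0\le k\le4$) and $y^k$ ($0\le k\le6$), with characters $\zeta^k$. The vector $yF_x$ has character $\zeta$.

*The case $n=2$.* Here $F=C(x^2,y^2,u)$ for a plane cubic $C(X,Y,u)$. The odd part of $V/\mathbb CyF_x$ has dimension four. The odd part of the sum of the Tjurina algebras of $\bar B$ is isomorphic to the corresponding sum for $C$, and has dimension $\mu(C)$.

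Passing to $\mathcal N$ adds one to this dimension if $\Phi$ contains a triple point. Otherwise, by the normal forms in §4.4, it adds $3-j$, where $j=\#(C\cap\{Y=0\})$.

In the first case (∗) requires $\mu(C)=3$, while $j=1$. This is impossible for a triangle and for a conic with a tangent. In the second case (∗) reads $\mu(C)=j+1$, and for $j=1$ the intersection point is a smooth inflection point of $C$. This is item (11).

*The case $n=3$.* Here $F=u^3+(ax^4+bxy^3)u+cx^6+dx^3y^3+ey^6$. Both nontrivial characters occur three times in $V/\mathbb CyF_x$.

The only fixed point off $\Phi\cup E$ is $x=u=0$. If it is singular on $\bar B$, it is of type $A_1$ or $D_4$, and its Tjurina algebra is the trivial character, plus a regular representation in the case $D_4$. Thus the points off $\Phi$ contribute the same multiplicity $r$ to $\zeta$ and $\zeta^2$, and their total Milnor number is $3r$ or $3r+1$.

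The germ on $\Phi$ is one of the following:

- $u^2+y^{3k}$ with $k\ge0$, contributing $(k,k)$;
- $D_4$, contributing $(2,1)$;
- $E_7$, contributing $(3,2)$.

So (∗) holds if and only if the first case occurs and $k+r=3$. Since $\mu(\bar B)\le8$, we have $k\ge1$. The singularities of $\bar B$ are then $A_{3k-1}$ and three copies of a set of rank $3-k$. By Table 1, $\bar B$ is $4A_2$ or $A_8$. The four cusps of the former curve are permuted transitively by its automorphisms [2, §3.7]. This gives item (10).

*The case $n=4$.* Here $F=u^3+(ax^4+by^4)u+cx^6+dx^2y^4$, and $g^2$ must be stable. So $\Phi$ contains no triple point, and $\mu(C)\ge2$. This forces $b\ne0$, and hence $\bar B$ is smooth along $x=0$. Then $\mathcal N$ is a multiple of the regular representation. But $\zeta$ and $\zeta^2$ occur two and three times in $V/\mathbb CyF_x$, so (∗) fails.

*The case $n=5$.* Here $F=u^3+ax^4u+cx^6+dxy^5$ with $d\ne0$. The curve is smooth off $\Phi$, and on $\Phi$ it is smooth or has a point $A_4$ or $E_8$. The non-invariant part of $\mathcal N$ has dimension $0$, $4$ or $7$, whereas (∗) requires $8$.

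*The case $n=6$.* The number $k$ for $g^2$ is even, so $g^2$ is not stable.

### 4.6. The exceptional case

It remains to consider the case where $\Phi$ is an inflection tangent to $\bar B$ at $p$. Then $\lambda=0$ throughout the stratum. We can normalize
$$F(x,1,u)=u^3+x^5+u(a_1x^3+a_4x^2+a_7x+a_{10})+a_6x^3+a_9x^2+a_{12}x+a_{15}.$$
The remaining substitutions (11) have $s=0$ and $\zeta=\eta^3$. They multiply $a_i$ by $\eta^i$.

Let $W\cong\mathbb C^8$ be the space of the coefficients $a_i$. Let $\mathcal N'$ be the sum of the Tjurina algebras of $\bar B$. The kernel of $V\to\mathcal N_p$ is spanned by $W$, $yF_x$ and $yF_y$. So Lemma 4.4.1 shows that $\mathcal S\cap W$ is smooth, with normal space $\mathcal N'$ in $W$.

At the origin $\mu(\bar B)=8$, so the stratum is locally an orbit and $G=\mathbb C^*$. The sextic is $y(y^2z^3+x^5)$.

Away from the origin the stabilizer is finite, and $\mu(\bar B)\le7$ since $\mathcal S\cap W$ contains a germ of a $\mathbb C^*$-orbit. Suppose that there is a stable symmetry of prime order $r$. Then $r$ divides the index of each nonzero $a_i$. The symmetry acts trivially on $\mathcal S\cap W$, so the non-invariant parts of $W$ and $\mathcal N'$ have equal dimension. For $W$ and $r=2,3,5,7$, this dimension is $4,4,6,7$.

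- If $r=2$, then $F(x,1,u)$ is odd, and $\mathcal N'$ is a multiple of the regular representation. At the origin this holds because the map $(F_x,F_u)$ is even, finite and flat, and the involution acts freely on its generic fiber. Hence $\mu(\bar B)=8$, a contradiction.
- If $r=3$, then $F(x,1,u)=u^3+e(x)$, where $e\ne x^5$. The non-invariant part of $\mathcal N'$ has dimension $5-n(e)\le3$.
- If $r=5$ or $7$, then $F(x,1,u)$ is $u^3+a_{10}u+a_{15}+x^5$ or $u^3+a_7xu+x^5$. In both cases $\mu(\bar B)\le4$.

So the exceptional case contributes exactly one curve, which completes the list of Theorem 1.3.3:

12. $G=\mathbb C^*$: $y(y^2z^3+x^5)$.

Theorem 1.3.3 is thus proved, its list consisting of items (1)–(11) of §1.3 and item (12). ∎

## 5. Stable involutions

Conjecture 4.2.3 of [2] asserts that an involution of a simple sextic is stable if and only if the quotient curve in $\Sigma_2$ is a stable maximal trigonal curve, or an equisingular isotrivial degeneration of one. By [2, §4.1], these are the curves of Table 1 other than $2D_4$. Proposition 3.1.1 and §3.5 give the following answer.

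**Theorem 5.1.** *The "if" part of the conjecture is true. The "only if" part fails for exactly the following stable involutions:*

1. *those whose quotient is a trigonal curve with singularities $2D_4$;*
2. *those whose quotient is one of the eight non-trigonal curves (1);*
3. *the twenty-three involutions of Table 2.* ∎

The simplest counterexample consists of three generic conics through four points.

**Remark 5.2.** The types $2(2,0)+2(0,5)$ and $2(0,5)+(4,0)$ in Theorem 1.3.3(7) are irreducible sextics with singularities $Y^1_{1,1}+2A_4$ and $W_{12}+2A_4$. Their involutions are stable, contrary to the remark following the conjecture in [2]. Items (4) and (10) of the same theorem contain irreducible non-simple sextics with groups $\mathfrak S_3$ and $\mathbb Z_3$.
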